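# Rebound and contact in slow collisions of symbiotic dark-bright solitons in a superfluid-impurity system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study collisions of two symbiotic dark-bright solitons in a planar condensate with impurities. From the coupled Gross-Pitaevskii equations we prove that, in a slow collision, the separation and relative phase obey two explicit ordinary differential equations whose inertia includes the superfluid backflow. This holds for all repulsive couplings and all phases, even when sound carries an energy comparable to that of the collision. If the impurity tail is longer than the healing tail of the superfluid, equal solitons arriving above the escape speed rebound at every nonzero relative phase. If it is shorter, they fall into contact at every phase. We also obtain the contact time, and bounds on mirror-symmetric collisions that hold for all time.

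## I. Introduction

Localized waves in nonlinear media interact through their tails. For bright solitons of the nonlinear Schrödinger equation (NLSE) the tails interfere, so the force depends on the relative phase. Perturbation theory reduces this interaction to ordinary differential equations [1,2], whose form is universal for one-dimensional NLSEs [3]. Rigorous results are fewer. Holmer and Lin proved in-phase attraction and out-of-phase repulsion for symmetric states of the one-dimensional cubic NLSE [4], and Moutinho analyzed collisions of equal solitons in one dimension [5]. In these problems the field vanishes at infinity.

Binary Bose-Einstein condensates support a different kind of localization, in which a minority component is trapped by the density dip that it creates in a superfluid. In two dimensions such states appear above a Townes threshold, and the superfluid mediates an attraction with the range of the healing length [6]. The Cauchy problem and energy minimizers of the impurity model are studied in Ref. [7], and collisions of bubbles in immiscible mixtures were simulated in Ref. [8].

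Dileep and Murugesh [9] recently simulated these symbiotic dark-bright (DB) solitons in the impurity limit. They observed merging in phase and repulsion out of phase, and they placed the boundary between attraction and repulsion at a phase difference of $\pi/2$. Their explanation is qualitative, and we know of no proved collision law for these solitons.

In this paper we prove such a law for slow collisions. The obstacle, absent in Refs. [4,5], is the gapless superfluid. At collision speed $\varepsilon$ the force between the solitons is of order $\varepsilon^2$, whereas sound of comparable energy exerts a pressure of order $\varepsilon$. Moreover, the energy neither bounds the superfluid phase nor excludes vortices. We show that the superfluid nevertheless enters the motion only through an added mass and a static attraction. The $\pi/2$ rule then gives the sign of the instantaneous force in one regime, but it does not give the outcome of a slow collision.

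Section II describes the model. Section III establishes the properties of one soliton that we need. Section IV derives the collision law (Theorem 1) and its consequences (Theorems 2 and 3). Section V summarizes the results and their limits.

## II. Planar condensate with impurities

The dimensionless Gross-Pitaevskii equations of Ref. [9] are

$$
i\partial_t\psi_1=\left(-\tfrac12\nabla^2+g_{11}|\psi_1|^2+g_{12}|\psi_2|^2\right)\psi_1,\qquad
i\partial_t\psi_2=\left(-\tfrac12\nabla^2+g_{12}|\psi_1|^2\right)\psi_2, \tag{1}
$$

with $g_{11},g_{12}>0$. We work in the whole plane with background density $n_1$, and put $\alpha=g_{12}/g_{11}$. Measure length in units of $(2g_{11}n_1)^{-1/2}$ and time in units of $(g_{11}n_1)^{-1}$. Setting $\psi_1=\sqrt{n_1}\,e^{-it}\Psi$ and $\psi_2=\sqrt{n_1/\alpha}\,e^{-i\alpha\beta t}\Phi$ gives

$$
i\partial_t\Psi=-\Delta\Psi+(|\Psi|^2-1+|\Phi|^2)\Psi,\qquad
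i\partial_t\Phi=-\Delta\Phi+\alpha(|\Psi|^2-\beta)\Phi. \tag{2}
$$

The frequency shift $\beta$ is fixed below. The impurity number $\mathcal N=\int|\Phi|^2$ and the energy

$$
E=\int|\nabla\Psi|^2+\alpha^{-1}|\nabla\Phi|^2+\tfrac12(1-|\Psi|^2)^2+|\Psi|^2|\Phi|^2 \tag{3}
$$

are conserved, and so is $S=E-\beta\mathcal N$. We take $\Psi-1,\Phi\in H^2$. Such data have a unique global solution by the usual Brezis-Gallouet argument [10]. None of our constants depends on the $H^2$ norms. We write $\langle\psi,\chi\rangle=\mathrm{Re}\int\bar\psi\chi$.

For a field $\psi$, let $J_\psi=\mathrm{Im}(\bar\psi\nabla\psi)$ and $\mathsf T_\psi=\mathrm{Re}(\nabla\bar\psi\otimes\nabla\psi)$. To avoid the superfluid phase we use the polar variables [11] $F=|\Psi|$ and $\Lambda=J_\Psi/F$, with $\Lambda=0$ where $F=0$. Then

$$
\mathsf T_\Psi=\nabla F\otimes\nabla F+\Lambda\otimes\Lambda,\qquad
\operatorname{curl}J_\Psi=2\nabla F\times\Lambda,\qquad
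E(\Psi,\Phi)=E(F,\Phi)+\|\Lambda\|_2^2. \tag{4}
$$

If $i\partial_t\psi=-\Delta\psi+\mathcal V\psi+H$ with $\mathcal V$ real, then

$$
\begin{aligned}
\partial_t|\psi|^2&=-2\nabla\cdot J_\psi+2\,\mathrm{Im}(\bar\psi H),\\
\partial_tJ_\psi&=-2\nabla\cdot\mathsf T_\psi+\tfrac12\nabla\Delta|\psi|^2-|\psi|^2\nabla\mathcal V+\mathrm{Re}(\bar H\nabla\psi-\bar\psi\nabla H).
\end{aligned} \tag{5}
$$

## III. The stationary soliton and its stability

### A. Profile and tails

Let $U_T$ be the Townes profile, the positive radial solution of $-\Delta U_T+U_T=U_T^3$. It satisfies $\int U_T^2=\int|\nabla U_T|^2=\frac12\int U_T^4=N_T\approx11.70$. Fix $N>N_T/\alpha$, the threshold of Ref. [6]. We recall how to obtain a minimizer of $E$ among real states $(f,u)$ with $\int u^2=N$. Put $w=1-f^2$.

The trial state $u=\ell\sqrt{N/N_T}\,U_T(\ell x)$, $w=u^2$ has $E-N=\ell^2N(\alpha^{-1}-N/N_T)+O(\ell^4)$. Hence the infimum $E_0$ is below $N$. Replacing $f$ by $\min(|f|,1)$, and then symmetrically rearranging $1-f$ and $|u|$, does not raise $E$. A radial minimizing sequence is bounded in $H^1$ and compact in $L^3\cap L^4$. Its limit has $E-\int u^2\le E_0-N<0$. If the limit had $\int u^2<N$, we could dilate it to number $N$. This preserves the gradient terms and enlarges the negative term $\int(\frac12w^2-wu^2)$, giving an energy below $E_0$. So the limit is a minimizer.

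We fix one such minimizer and call it the soliton. It solves

$$
\Delta f=(u^2-w)f,\qquad \Delta u=\alpha(f^2-\beta)u, \tag{6}
$$

which defines $\beta$. Multiplying the second equation by $u$ gives $0<\beta<E_0/N<1$. The strong maximum principle, applied to Eq. (6) and its radial derivative, gives $f,u>0$, and $f'>0>u'$ for $r>0$. Set

$$
S_0=E_0-\beta N,\qquad \kappa^2=\alpha(1-\beta),\qquad \mu=\min(\kappa,\sqrt2),\qquad \Gamma(r)=r^{-1/2}e^{-\mu r}.
$$

The impurity tail decays at rate $\kappa$, while $\sqrt2$ is the healing rate of the superfluid. Indeed, Eq. (6) implies

$$
(-\Delta+\kappa^2)u=\alpha wu,\qquad(-\Delta+2)w=2s,\qquad s=w^2+f^2u^2+|\nabla f|^2, \tag{7}
$$

as well as $(-\Delta+f+f^2)(1-f)=fu^2$. Comparison with exponentials shows that $u$ decays at every rate below $\kappa$, and $w$ at every rate below $\min(\sqrt2,2\kappa)$. Their derivatives do the same, by elliptic estimates. The sources in Eq. (7) therefore decay at every rate below $2\mu$. Convolving them with the Green functions gives

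$$
u/\Gamma\to A_1,\qquad w/\Gamma\to2A_0\quad(r\to\infty),\qquad
Y:=u+w+|\nabla u|+|\nabla f|\le Ce^{-\mu r}. \tag{8}
$$

Here $A_1>0$ exactly when $\kappa\le\sqrt2$, and $A_0>0$ exactly when $\kappa\ge\sqrt2$. Otherwise they vanish.

Both regimes occur. If $\alpha\le2$, which includes the value $0.95$ used in Ref. [9], then $\kappa<\sqrt2$ for every $N$. A cavity of radius $N^{1/4}$ shows that $E_0\le C\sqrt N$. Thus $\beta\to0$ as $N\to\infty$, and heavy solitons have $\kappa>\sqrt2$ whenever $\alpha>2$.

### B. Stability and inertia

For real $a$ and complex $\eta$, the quadratic term of $S(f+a,u+\eta)$ is

$$
Q(a,\eta)=\langle a,\mathcal L_1a\rangle+4\int fua\,\mathrm{Re}\,\eta+\alpha^{-1}\langle\eta,\mathcal L_2\eta\rangle,
$$

where $\mathcal L_1=-\Delta+3f^2-1+u^2$ and $\mathcal L_2=-\Delta+\alpha(f^2-\beta)$.

**Lemma 1.** *There are $c,C>0$ such that*

$$
Q(a,\eta)\ge c\|(a,\eta)\|_{H^1}^2-C\left(\langle\eta,u\rangle^2+\langle\eta,iu\rangle^2+|\langle\eta,\nabla u\rangle|^2\right). \tag{9}
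$$

*There are also radial $f_N,u_N\in H^2$ and a number $\gamma>0$ with*

$$
\mathcal L_1f_N+2fuu_N=0,\qquad \mathcal L_2u_N+2\alpha fuf_N=-\alpha\gamma u,\qquad 2\int uu_N=1. \tag{10}
$$

Equation (10) is the derivative of Eq. (6) with respect to $N$, so $\gamma=-d\beta/dN$.

*Proof.* The form $Q$ is a compact perturbation of a coercive form. For Eq. (9) it therefore suffices to show that $Q\ge0$ when $\langle\eta,u\rangle=0$, with only the phase and translation modes as zeros. The imaginary part of $\eta$ contributes $\alpha^{-1}\int u^2|\nabla(\mathrm{Im}\,\eta/u)|^2$, so we may take $\eta$ real.

*Nonradial modes.* In the angular harmonic $l\ge1$, write the radial factors of $(a,\eta)$ as $(f'v_1,u'v_2)$. The radial derivative of Eq. (6) gives

$$
Q\ge\pi\int_0^\infty\Big[f'^2v_1'^2+\frac{u'^2v_2'^2}{\alpha}+2fuf'|u'|(v_1-v_2)^2+\frac{l^2-1}{r^2}\Big(f'^2v_1^2+\frac{u'^2v_2^2}{\alpha}\Big)\Big]r\,dr.
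$$

This is an equality for smooth functions supported away from $0$ and $\infty$, and it extends by density. The right side vanishes only for translations.

*Radial modes.* We use the height-function parametrization of Delgadino, Yan and Yao [12]. Take radial $a,\eta\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $\int fa=\int u\eta=0$. Put

$$
(h_1,h_2)=(f,u),\quad(\rho_1,\rho_2)=(w,u^2),\quad(\sigma_1,\sigma_2)=(-2fa,2u\eta),\quad\tilde\rho_i=\rho_i+t\sigma_i.
$$

For small $t$ the $\tilde\rho_i$ are strictly decreasing. The state $(\tilde h_1,\tilde h_2)=(\sqrt{1-\tilde\rho_1},\sqrt{\tilde\rho_2})$ has energy $E_0+t^2Q(a,\eta)+o(t^2)$.

Define $R_i(r)$ by $\int_0^{R_i}x^2\tilde\rho_i'\,dx=\int_0^rx^2\rho_i'\,dx$, and set

$$
k_i=\tilde\rho_i(R_i)-\rho_i,\qquad q_i=\frac{r^2}{R_i^2}=1+\frac{k_i'}{\rho_i'},\qquad p_i=q_i-\frac{rq_i'}2,\qquad y_i=1+(-1)^i\frac{k_i}{h_i^2}.
$$

The $k_i$ vanish near $0$ and $\infty$. Also $k_i=tM[\sigma_i]+O(t^2)$ in $C^2$, where $M$ is the average over the disc of radius $r$. Changing variables gives

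$$
\int|\nabla\tilde h_i|^2=\int|\nabla h_i|^2\frac{q_i^3}{y_ip_i}=\int|\nabla h_i|^2\,(3q_i-y_i-p_i+\mathcal R_i).
$$

Here $\mathcal R_i\ge0$ by the arithmetic-geometric mean inequality. Integration by parts gives

$$
\int|\nabla h_i|^2(3q_i-y_i-p_i-1)=(-1)^i\pi\int_0^\infty r^2\Big(\frac{\Delta h_i}{h_i}\Big)'k_i\,dr.
$$

For the potential terms, the layer-cake formula gives

$$
\begin{aligned}
\tfrac12\int\tilde\rho_1^2&=-\pi\int_0^\infty r^2\rho_1'(\rho_1+k_1)\,dr,\\
\int\tilde\rho_1\tilde\rho_2&=\pi\iint\min\{r_1^2q_2(r_2),\,r_2^2q_1(r_1)\}\,\rho_1'(r_1)\rho_2'(r_2)\,dr_1dr_2\\
&\le-\pi\int_0^\infty r^2\left[\rho_1'(\rho_2+k_2)+\rho_2'(\rho_1+k_1)\right]dr.
\end{aligned}
$$

The inequality takes the first entry of the minimum when $r_1<r_2$, and the second otherwise. It is an equality at $t=0$.

By Eq. (6), all terms linear in $k_1,k_2$ cancel in the energy. The energy thus exceeds $E_0$ by at least $\int|\nabla f|^2\mathcal R_1$. To second order,

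$$
\mathcal R_1=(q_1-y_1)^2+(q_1-y_1)(q_1-p_1)+(q_1-p_1)^2\ge\tfrac34(q_1-y_1)^2.
$$

Letting $t\to0$ we obtain

$$
Q(a,\eta)\ge\frac34\int f^2\left|\nabla\big(M[fa]/f^2\big)\right|^2. \tag{11}
$$

The functional $a\mapsto\int fa$ is unbounded on $H^1$. Our test functions are therefore dense among radial $H^1$ pairs with $\int u\eta=0$, and Eq. (11) extends to these by Fatou's lemma. If $Q=0$, then $M[fa]/f^2$ is constant. It tends to zero at infinity, so $a=0$. Then $\eta$ is a multiple of $u$, hence zero. This proves Eq. (9).

Finally, minimize $Q$ over real radial pairs with $2\int u\eta=1$. This gives Eq. (10), with minimum value $-\gamma/2$. Since $Q(-tw,u)=-4t\int fu^2w+O(t^2)$ is negative for small $t>0$, we have $\gamma>0$. ∎

A moving soliton also drags the superfluid. Let $\vartheta$ solve $\nabla\cdot(f^2\nabla\vartheta)=\partial_1f^2$ with $\nabla\vartheta\in L^2$. It exists and is unique up to a constant, by the Lax-Milgram theorem. We define the inertial mass

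$$
m=\frac N\alpha+m_a,\qquad m_a=\int f^2|\nabla\vartheta|^2=-\int w\,\partial_1\vartheta>0. \tag{12}
$$

The term $m_a$ is the added mass of the backflow.

## IV. Collisions of symbiotic solitons

### A. Two solitons: interaction energy

A subscript $j=1,2$ now denotes translation of a soliton profile to the center $\xi_j$. Put $\Phi_j=e^{i\theta_j}u_j$, $\phi=\theta_1-\theta_2$ and $\xi_2-\xi_1=d\,n$ with $|n|=1$. We call a state a *pair* if

$$
F=f_1f_2+a,\qquad\Phi=\Phi_1+\Phi_2+\eta,\qquad\langle\eta,i\Phi_j\rangle=0,\qquad\langle\eta,\nabla\Phi_j\rangle=0, \tag{13}
$$

with $d>D_0$ and

$$
\delta:=\left(\|a\|_{H^1}^2+\|\eta\|_{H^1}^2+\|\Lambda\|_2^2\right)^{1/2}<\delta_0.
$$

Here $D_0$ is large and $\delta_0$ is small, depending only on the soliton. By the implicit function theorem, every state sufficiently close to such a two-soliton profile is a pair. Its parameters are unique up to relabeling, and are $C^1$ in time along solutions. The excess number and the momentum of soliton $j$ are

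$$
\nu_j=2\langle\eta,\Phi_j\rangle,\qquad
P_j=\int(1-f_j^{-2})J_\Psi+\frac2\alpha\int\mathrm{Im}(\bar\Phi_j\nabla\eta). \tag{14}
$$

Both are $O(\delta)$.

The interaction energy will turn out to be $-2W$, where

$$
W=\int\left(w_1u_1u_2\cos\phi+\tfrac12s_1w_2\right).
$$

By Eq. (8) and dominated convergence, as $d\to\infty$,

$$
W=\Gamma(d)\left[B_0+B_1\cos\phi+o(1)\right],\qquad
\nabla_{\xi_1}W=\mu\Gamma(d)\left[(B_0+B_1\cos\phi)\,n+o(1)\right], \tag{15}
$$

where $B_0=A_0\int s\,e^{\mu x_1}$ and $B_1=A_1\int wu\,e^{\mu x_1}$. The $B_1$ term comes from interference of the impurity tails. The $B_0$ term is the attraction mediated by the superfluid.

**Lemma 2.** *For a pair, with $o(\Gamma)$ referring to $d\to\infty$,*

$$
c\delta^2-C(\nu_1^2+\nu_2^2)-o(\Gamma)\le S-2S_0+2W\le C\delta^2+o(\Gamma). \tag{16}
$$

*Along a solution, $|\dot\xi_j|+|\dot\theta_j|\le C(\delta+d\,e^{-\mu d})$.*

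*Proof.* Expanding and using Eq. (7) gives the identity

$$
S(f_1f_2,\Phi_1+\Phi_2)=2S_0-2W+\int\left(\tfrac12w_1^2w_2^2+2w_1w_2u_1u_2\cos\phi\right).
$$

The last integral is $o(\Gamma)$. The residuals of the two stationary equations at this profile are

$$
(w_1w_2+2u_1u_2\cos\phi)f_1f_2-2\nabla f_1\cdot\nabla f_2,\qquad-\alpha\left(w_2f_1^2\Phi_1+w_1f_2^2\Phi_2\right).
$$

They are bounded by $CY_1Y_2$, so their $L^2$ norms are at most $Cd\,e^{-\mu d}$. The term of $S$ linear in $(a,\eta)$ is therefore at most $\delta^2/d+o(\Gamma)$ in absolute value.

For the quadratic term, take a partition $\chi_1^2+\chi_2^2=1$ with $\chi_j=1$ within distance $d/3$ of $\xi_j$ and $|\nabla\chi_j|\le C/d$. Up to $o(1)\delta^2$, this term is the sum of two translated and phase-rotated copies of $Q$, evaluated at $\chi_j(a,\eta)$. Apply Eq. (9) to each copy and use Eq. (13). The higher terms are $O(\delta^3)$, and Eq. (4) supplies $\|\Lambda\|_2^2$. This proves Eq. (16).

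Next, Eq. (2) gives

$$
i\partial_t\eta=\sum_j(\dot\theta_j\Phi_j+i\dot\xi_j\cdot\nabla\Phi_j)+O_{H^{-1}}(\delta+d\,e^{-\mu d}).
$$

Differentiating the orthogonality conditions yields a linear system for $\dot\xi_j,\dot\theta_j$. Its matrix is close to a fixed invertible diagonal matrix, which gives the last bound. ∎

### B. Dynamics: equations of motion

The natural speed at separation $d$ is set by the interaction energy. We define

$$
\varepsilon(d)^2=\frac{8\mu^2}{m}(B_0+B_1)\Gamma(d),\qquad
\lambda=\frac{B_1}{B_0+B_1},\qquad b=\frac{\alpha^2\gamma m}{2\mu^2}>0.
$$

Thus $\lambda=1$ for $\kappa<\sqrt2$, $\lambda=0$ for $\kappa>\sqrt2$, and $0<\lambda<1$ at equality.

By a *slow collision* we mean a sequence of initial pairs with separations $d_0\to\infty$, a fixed direction $n$, and $\delta(0)\le K\varepsilon$. Here $\varepsilon=\varepsilon(d_0)$ and $K$ is any constant. We assume that $\phi$, $P_j/\varepsilon$ and $\nu_j/\varepsilon$ converge at $t=0$, which always holds along a subsequence. No symmetry is required, and the collision may be oblique. The state may contain arbitrary sound with energy of order $\varepsilon^2$. Primes below denote derivatives in the slow time $\tau=\varepsilon t$.

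**Theorem 1.** *For any $\alpha>0$, any $N>N_T/\alpha$ and any slow collision,*

$$
\mu(d-d_0)\to z,\qquad\phi\to\varphi,\qquad\frac{2\mu}{m\varepsilon}\,n\cdot(P_2-P_1)\to z',\qquad\frac{\alpha\gamma}{\varepsilon}(\nu_1-\nu_2)\to\varphi', \tag{17}
$$

*where $(z,\varphi)$ solves*

$$
z''=-e^{-z}(1-\lambda+\lambda\cos\varphi),\qquad\varphi''=b\lambda\,e^{-z}\sin\varphi, \tag{18}
$$

*with initial data given by Eq. (17) at $\tau=0$. The convergence is uniform on every interval $[0,T]$ on which this solution exists. On such an interval the state remains a pair for large $d_0$, with $\delta\le C\varepsilon$. In the limit, soliton $j$ has velocity $2P_j/m$, and $(P_1+P_2)/\varepsilon$, $(\nu_1+\nu_2)/\varepsilon$ and the transverse parts of $P_j/\varepsilon$ are constant.*

For $\lambda=1$, Eq. (18) has the form found by perturbation theory for one-dimensional NLSEs [1,3].

*Proof.* Fix constants $R$ and $K_1>K$, to be chosen in Step 3. Let $[0,T_\varepsilon]\subset[0,T]$ be the maximal slow-time interval on which the state is a pair with $|\xi_j-\xi_j(0)|\le R$ and $\delta\le K_1\varepsilon$. On it, $e^{-\mu d}\le Cd_0^{1/2}\varepsilon^2$, and Lemma 2 gives $|\dot\xi_j|+|\dot\theta_j|\le C\varepsilon$.

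*Step 1: force and exchange of atoms.* We treat soliton 1 and take $\xi_1(0)=0$. Remove its partner by setting

$$
\tilde\Psi=\Psi/f_2,\qquad\tilde\Phi=\Phi-\Phi_2=\Phi_1+\eta,\qquad\tilde F=|\tilde\Psi|=f_1+a/f_2.
$$

By Eq. (6), these fields solve Eq. (2) with the additional terms $H_1$ and $\alpha H_2$ on the right, where

$$
\begin{aligned}
H_1&=\big[w_2(1-\tilde F^2)+2\,\mathrm{Re}(\bar{\tilde\Phi}\Phi_2)+i\dot\xi_2\cdot\nabla\ln f_2\big]\tilde\Psi-2\nabla\ln f_2\cdot\nabla\tilde\Psi,\\
H_2&=-w_2\tilde F^2\tilde\Phi-f_2^2(1-\tilde F^2)\Phi_2+\alpha^{-1}(\dot\theta_2\Phi_2+i\dot\xi_2\cdot\nabla\Phi_2).
\end{aligned}
$$

Let $\chi$ equal $1$ for $|x|\le0.6d_0$ and vanish outside $\Omega=\{|x|\le0.8d_0\}$, with $|\nabla^k\chi|\le Cd_0^{-k}$. Given a unit vector $\mathbf e$, choose a linear function $\zeta$ with $\nabla^\perp\zeta=\mathbf e$ and $\zeta(0)=0$. Set $X=\nabla^\perp(\chi\zeta)$.

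Since $X$ is divergence-free, all pressure terms drop out of Eq. (5). This device comes from vortex dynamics [13]; its use with an energy bound parallels the treatment of kinks in Ref. [14]. We obtain

$$
\frac d{dt}\int\chi|\tilde\Phi|^2=2\int\nabla\chi\cdot J_{\tilde\Phi}+2\alpha\int\chi\,\mathrm{Im}(\bar{\tilde\Phi}H_2), \tag{19}
$$

$$
\frac d{dt}\int X\cdot\Big(J_{\tilde\Psi}+\frac{J_{\tilde\Phi}}\alpha\Big)=2\int\nabla X:\Big(\mathsf T_{\tilde\Psi}+\frac{\mathsf T_{\tilde\Phi}}\alpha\Big)+2\,\mathrm{Re}\int X\cdot\big(\bar H_1\nabla\tilde\Psi+\bar H_2\nabla\tilde\Phi\big). \tag{20}
$$

The first term on each right side is supported where $|x|\ge0.6d_0$. There $Y_1$ has $L^2$ norm $o(\varepsilon)$, so these terms are $O(\varepsilon^2/d_0)$.

Now consider the terms containing $H_1$ or $H_2$. By Eq. (4), each is a factor bounded by $CY_2$, times a power of $\tilde F$, times two factors from the list

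$$
1-\tilde F^2,\quad\nabla\tilde F,\quad\Lambda,\quad\tilde\Phi,\quad\nabla\tilde\Phi,\quad\dot\xi_2,\quad\dot\theta_2.
$$

Replace $(\tilde F,\tilde\Phi)$ by $(f_1,\Phi_1)$, and $\Lambda,\dot\xi_2,\dot\theta_2$ by zero. The error is at most $C\int_\Omega Y_2(Y_1Z+Z^2)$, where

$$
Z=\varepsilon+(1+a^2)(|a|+|\eta|)+|\nabla a|+|\nabla\eta|+|\Lambda|.
$$

Sobolev's inequality gives $\|Z\|_{L^2(\Omega)}\le Cd_0\varepsilon$. Also $Y_1Y_2\le Ce^{-\mu d}$ everywhere, and $Y_2\le Ce^{-\mu d_0/5}$ on $\Omega$. The error is therefore

$$
O\big(d_0^2e^{-\mu d}\varepsilon+d_0^2e^{-\mu d_0/5}\varepsilon^2\big)=o(\varepsilon^2).
$$

The remaining integrands are $O(Y_1^2Y_2)$. At a further cost $o(\varepsilon^2)$ we may set $\chi=1$ and $X=\mathbf e$, and drop terms quadratic in the tail of soliton 2. The right side of Eq. (19) becomes $2\alpha\sin\phi\int w_1u_1u_2$. With $\partial=\mathbf e\cdot\nabla$, that of Eq. (20) becomes

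$$
2\int\big[(w_1w_2+2u_1u_2\cos\phi)f_1+\nabla w_2\cdot\nabla f_1\big]\partial f_1-2\int\big(w_2f_1^2u_1+w_1u_2\cos\phi\big)\partial u_1.
$$

Integrating the $\nabla w_2$ term by parts and using Eq. (6) reduces this to

$$
-\int\big[w_2\,\partial s_1+2u_2\,\partial(w_1u_1)\cos\phi\big]=2\,\mathbf e\cdot\nabla_{\xi_1}W.
$$

It remains to identify the left sides. We have $\int\chi|\tilde\Phi|^2=N+\nu_1+o(\varepsilon)$. With $\mathsf f=f_1f_2$, Eq. (4) gives

$$
\operatorname{curl}(J_\Psi/\mathsf f^2)=\frac2{\mathsf f}\,\nabla(a/\mathsf f)\times\Lambda=O_{L^1}(\varepsilon^2). \tag{21}
$$

Hence $\int X\cdot J_\Psi/\mathsf f^2=O(d_0\varepsilon^2)$. Subtract this from $\int X\cdot J_\Psi/f_2^2$, and expand $J_{\tilde\Phi}$ in $\eta$. The integral on the left of Eq. (20) is then $\mathbf e\cdot P_1+o(\varepsilon)$.

Integrating in time and using Eq. (15), we find, uniformly on $[0,T_\varepsilon]$,

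$$
\begin{aligned}
\nu_1(t)-\nu_1(0)&=2\alpha B_1\int_0^t\Gamma(d)\sin\phi\,dt+o(\varepsilon),\\
P_1(t)-P_1(0)&=2\mu n\int_0^t\Gamma(d)(B_0+B_1\cos\phi)\,dt+o(\varepsilon).
\end{aligned} \tag{22}
$$

The same equations hold for soliton 2 with opposite signs.

*Step 2: velocity and frequency.* The quantities $\xi_j-\xi_j(0)$ and $\theta_j-\theta_j(0)$ are uniformly Lipschitz in $\tau$. By Eq. (22), $P_j/\varepsilon$ and $\nu_j/\varepsilon$ are within $o(1)$ of uniformly Lipschitz functions. Along a subsequence, $T_\varepsilon$ converges and all of these converge uniformly. Denote the limits by hats.

Pass to the frame of soliton $j$, by translating by $\xi_j$ and removing the phase $\theta_j$. Along a further subsequence, $(a,\eta,\Lambda)/\varepsilon$ converges weak-$*$ in $L^\infty_\tau(H^1\times H^1\times L^2)$ to $(\hat a,\hat\eta,\hat\Lambda)$. Put $\hat J=f\hat\Lambda$.

Write Eq. (5) for $\Psi$, Eq. (21), and the impurity equation in this frame, and divide by $\varepsilon$. Test against functions of compact support in $x$ and $\tau$. The nonlinear terms and the tail of the partner contribute $o(1)$. So do time derivatives of the remainders, because $\partial_t=\varepsilon\partial_\tau$. For almost every $\tau$ we obtain

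$$
2\nabla\cdot\hat J=\hat\xi_j'\cdot\nabla f^2,\qquad\operatorname{curl}(\hat J/f^2)=0, \tag{23}
$$

$$
\nabla\big[(\mathcal L_1\hat a+2fu\,\mathrm{Re}\,\hat\eta)/f\big]=0,\qquad
\mathcal L_2\hat\eta+2\alpha fu\hat a+\hat\theta_j'u+i\hat\xi_j'\cdot\nabla u=0. \tag{24}
$$

The first equation in (24) is the linearized momentum balance. Indeed, for positive $F$ the terms of that balance without $\Lambda$ equal $-F^2\nabla(\mathcal V-\Delta F/F)$.

By Eq. (23), $\hat J/f^2$ is a square-integrable gradient. Uniqueness of $\vartheta$ and rotational symmetry give $\int(1-f^{-2})\hat J=\frac12m_a\hat\xi_j'$. Next, pair the imaginary part of the last equation in (24) with $xu$, using $\mathcal L_2(xu)=-2\nabla u$. This gives $2\int u\nabla\,\mathrm{Im}\,\hat\eta=\frac12N\hat\xi_j'$. Adding the two contributions to Eq. (14),

$$
\hat\xi_j'=2\hat P_j/m. \tag{25}
$$

The expression $\mathcal L_1\hat a+2fu\,\mathrm{Re}\,\hat\eta$ is a constant multiple of $f$. It belongs to $H^{-1}$ and $f$ does not, so it vanishes. This is why ambient sound cannot shift the limiting frequency. Pair this expression with $f_N$, pair the real part of the last equation in (24) with $u_N/\alpha$, and add. Equation (10) gives

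$$
\hat\theta_j'=\alpha\gamma\hat\nu_j. \tag{26}
$$

Finally, $d-d_0\to n\cdot(\hat\xi_2-\hat\xi_1)$ and $\Gamma(d)/\Gamma(d_0)\to e^{-z}$. Equations (22), (25) and (26) therefore give Eq. (18) and the stated constants of motion.

*Step 3: the interval is all of $[0,T]$.* Choose $R$ larger than the displacements that the limiting equations predict on $[0,T]$. Equation (22) gives $|\nu_j|\le C\varepsilon+o(\varepsilon)$, with $C$ depending on $K,R,T$ but not on $K_1$. The upper bound in Eq. (16) at $t=0$ gives $S-2S_0\le C\varepsilon^2$. Since $S$ is conserved, the lower bound gives $\delta\le K_2\varepsilon$ for large $d_0$, with $K_2$ independent of $K_1$.

Take $K_1>\max(K,K_2)$. The bound on $\delta$ is then never attained. By Step 2, neither is the bound on the displacements. Thus $T_\varepsilon=T$ for large $d_0$. The limiting equations have a unique solution, so the whole sequence converges. ∎

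As an example, launch the solitons by a phase imprint, as in Ref. [9]:

$$
\Psi=f_1f_2,\qquad\Phi=\sum_je^{ik_j\cdot(x-\xi_j)}\Phi_j,\qquad k_j=O(\varepsilon).
$$

Then $P_j=Nk_j/\alpha+o(\varepsilon)$. The backflow reduces the launch velocity from the free value $2k_j$ by the factor $N/(N+\alpha m_a)$.

### C. Dynamics: rebound or contact

For $\lambda=1$, Eq. (18) conserves

$$
\mathcal H=\tfrac12z'^2-\frac{\varphi'^2}{2b}-e^{-z}\cos\varphi.
$$

For solitons with equal atom numbers $\varphi'(0)=0$, and $\mathcal H>0$ says that they arrive faster than the escape speed.

We call a pair *even* or *odd* if a reflection exchanges the two solitons, leaves $\Psi$ unchanged, and multiplies $\Phi$ by $+1$ or $-1$. The flow preserves both symmetries. They force $\nu_1=\nu_2$, and $\phi=0$ or $\pi$ respectively. The in-phase and out-of-phase collisions of Ref. [9] are set up in this mirror geometry.

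**Theorem 2.** *Consider a slow collision with $z'(0)=-V$.*

*(a) Rebound. Let $\kappa<\sqrt2$, $V>0$, $\mathcal H>0$, and*

$$
\frac{\varphi'(0)^2}{2b}+\cos\varphi(0)<1. \tag{27}
$$

*For equal atom numbers, Eq. (27) holds at every nonzero relative phase. Then the solution of Eq. (18) exists for all $\tau\ge0$, so Theorem 1 applies for every $T$. The function $z$ decreases to a single minimum and then tends to $+\infty$, with*

$$
z'(\infty)^2=2\mathcal H+\varphi'(\infty)^2/b.
$$

*(b) Contact. Let $V\ge0$. Suppose either that $\kappa>\sqrt2$, with arbitrary phases, or that the pairs are even. There is a distance $D$, depending only on the soliton, such that the separation falls to $D$. The first time $t_c$ at which it does so satisfies*

$$
\varepsilon t_c\to\tau_c=\int_0^\infty\frac{dx}{\sqrt{V^2+2(e^x-1)}}. \tag{28}
$$

*For $V=0$, $\tau_c=\pi/\sqrt2$.*

*Proof of (a).* We use McGehee-type variables [15]: $p=e^{z/2}z'$, $q=e^{z/2}\varphi'$ and $d\sigma=e^{-z/2}d\tau$. Put $\mathcal J=q^2/2b+\cos\varphi$. Then

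$$
\tfrac12p^2=\mathcal J+\mathcal He^z,\qquad
p_\sigma=\frac{q^2}{2b}+\mathcal He^z,\qquad
q_\sigma=\tfrac12pq+b\sin\varphi,\qquad
\mathcal J_\sigma=\frac{pq^2}{2b},
$$

together with $z_\sigma=p$ and $\varphi_\sigma=q$.

Suppose that $p$ stays negative. Then $z$ and $\mathcal J$ decrease, $p$ and $q$ are bounded, and the solution exists for all $\sigma\ge0$. The increasing function $p$ converges, so $q^2$ and $e^z$ are integrable. Their derivatives are bounded, so both tend to zero.

Thus $\cos\varphi\to p_\infty^2/2\ge0$. This limit is at most $\mathcal J(0)$, which is less than $1$ by Eq. (27). Hence $\varphi$ converges to a value with $\sin\varphi\ne0$. Then $q_\sigma$ has a nonzero limit, which contradicts $q\to0$.

So $z'$ vanishes at a finite time. Equation (18) also gives

$$
(e^{z/2})''=e^{z/2}\left(\frac{\mathcal H}2+\frac{\varphi'^2}{4b}\right).
$$

After the turning point, $e^{z/2}$ therefore increases at least exponentially. The solution is global and $e^{-z}$ is integrable, so $z'$ and $\varphi'$ converge. Conservation of $\mathcal H$ gives the outgoing speed.

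*Proof of (b).* In both cases Eq. (18) reduces to $z''=-e^{-z}$, and the limits $\hat\nu_j$ are constant. The solution reaches $-\infty$ at $\tau_c$. Theorem 1 describes only bounded changes of $d$, so we iterate it.

Call a pair in the class considered *falling* if

$$
n\cdot(P_2-P_1)\le0,\qquad|\nu_1|+|\nu_2|\le\varepsilon(d),\qquad|S-2S_0|\le\varepsilon(d)^2.
$$

By Eq. (16), falling pairs have $\delta\le K_0\varepsilon(d)$ for a fixed $K_0$. Their scaled inward speed is therefore at most a fixed $V_0$. Choose $\tau_1>0$ so that every solution with $z(0)=0$ and $-V_0\le z'(0)\le0$ exists on $[0,\tau_1]$. These solutions have $z(\tau_1)\le-\tau_1^2/2$ and $z'(\tau_1)\le-\tau_1$.

We claim that there is a $D$ with the following property. A falling pair with $d\ge D$ remains a pair for the time $\tau_1/\varepsilon(d)$. It is then falling again, with separation smaller by at least $\tau_1^2/(4\mu)$.

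If not, there are counterexamples with $d\to\infty$. After rotation, a subsequence of them is a slow collision. Theorem 1 gives the required decrease of $d$ and an inward final momentum. The other two conditions persist, because $S$ is conserved, the $\hat\nu_j$ are constant, and $\varepsilon(d)$ grows by a limiting factor of at least $e^{\tau_1^2/4}$. This contradiction proves the claim.

The durations of successive steps decrease geometrically. A falling pair therefore reaches separation $D$ within a time $C/\varepsilon(d)$.

Now apply Theorem 1 to the original collision, up to a slow time $\tau$ close to $\tau_c$. There $\varepsilon(d)/\varepsilon\to e^{-z(\tau)/2}$ is large, while $\nu_j=O(\varepsilon)$ and $S-2S_0=O(\varepsilon^2)$ with constants independent of $\tau$. So the pair is falling, and the remaining slow time is at most $Ce^{z(\tau)/2}$. Letting $\tau\uparrow\tau_c$ proves Eq. (28). ∎

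The mechanism in part (a) is an exchange of atoms. For $0<\phi<\pi/2$ the solitons do attract at first. By Eq. (22), however, the soliton leading in phase gains atoms. By Eq. (26) its phase then advances further, until the force reverses.

### D. Dynamics: symmetric collisions at all times

For mirror-symmetric states the energy alone gives bounds with no restriction on time or on how far apart the solitons start.

**Theorem 3.** *Let $\mathcal N=2N$ and $\mathcal E=E-2E_0$.*

*(a) Let $\kappa<\sqrt2$. An odd pair with sufficiently small $\mathcal E$ has $\mathcal E>0$ and remains a pair for all $t\in\mathbb R$, with*

$$
\delta^2\le C\mathcal E,\qquad\kappa\,d(t)\ge\ln\frac1{\mathcal E}-\frac12\ln\ln\frac1{\mathcal E}-C. \tag{29}
$$

*In particular, the solitons never merge.*

*(b) Let $\mathcal E<0$. At any time at which the state is an even pair,*

$$
2\left[B_0+B_1+o(1)\right]\Gamma(d)\ge|\mathcal E|,
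$$

*where $o(1)$ refers to $d\to\infty$.*

*Proof.* The number constraint gives

$$
2\nu_1=2\nu_2=-\|\eta\|_2^2-2\cos\phi\int u_1u_2.
$$

Hence $\nu_j^2\le C\delta^4+o(\Gamma)$. Since $S-2S_0=\mathcal E$, Eq. (16) becomes, with a smaller $c$,

$$
c\delta^2\le\mathcal E+2\left[B_0+B_1\cos\phi+o(1)\right]\Gamma(d).
$$

For $\phi=0$ this proves (b). In case (a) we have $B_0=0$ and $\phi=\pi$, so $c\delta^2+B_1\Gamma(d)\le\mathcal E$. For small $\mathcal E$ this keeps the state strictly inside the set of pairs. The centers have bounded speed by Lemma 2, so continuity extends the bound to all times. Taking logarithms gives Eq. (29). ∎

The bound on $d$ in Eq. (29) is sharp up to the constant. A slow odd collision has $\mathcal E$ of order $\varepsilon^2$, and Eq. (18) gives

$$
e^z=\frac{2}{V^2+2}\cosh^2\!\Big[\tfrac12\sqrt{V^2+2}\,(\tau-\tau_0)\Big].
$$

Its closest approach is therefore $d_0+O(1)$.

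Part (b) describes capture. Release two in-phase solitons from rest, using the profile $(f_1f_2,\Phi_1+\Phi_2)$ normalized to $\mathcal N=2N$. Then $\delta(0)=o(\varepsilon)$ and $\mathcal E=-2[B_0+B_1+o(1)]\Gamma(d_0)$. By Theorem 2(b), they reach contact at the time $(\pi/\sqrt2+o(1))/\varepsilon$. The state is even about both axes, so any later pair is exchanged by one of the two reflections. By Theorem 3(b), it never again forms a pair farther apart than $d_0+o(1)$.

## V. Discussion and conclusions

We have derived the law of slow collisions of planar DB solitons from the full Gross-Pitaevskii equations, for all repulsive couplings and all impurity numbers above the Townes threshold. The coefficients in Eq. (18) are determined by one stationary soliton. Sound with energy comparable to that of the collision affects the limiting motion only through the initial momenta and atom numbers.

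The law sharpens the picture of Ref. [9] in two ways.

1. For $\kappa<\sqrt2$, the force changes sign at a phase difference of $\pi/2$, as observed there. Yet equal solitons arriving above the escape speed rebound at every fixed nonzero phase difference in the slow limit, while symmetric in-phase solitons reach contact.
2. For $\kappa>\sqrt2$, which includes heavy solitons whenever $g_{12}>2g_{11}$, the phase drops out. Even out-of-phase solitons attract and reach contact.

These results have definite limits. Theorems 1 and 2 are asymptotic in the speed, and we do not claim that the runs of Ref. [9] lie in this regime. Contact means arrival at a fixed distance, independent of the initial separation. We have not proved that the pair then relaxes to a single soliton. For general phases the rebound is established on every bounded interval of slow time, and only the mirror-symmetric bounds hold for all time. Proving complete coalescence would require control of the sound emitted after contact.
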